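\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{GBSP}{Generalised Baker--Schmidt Problem (GBSP)}
\newtheorem*{thmZ}{Theorem Z}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\HH}{\mathcal H}
\newcommand{\MM}{\mathcal M}
\newcommand{\OO}{\mathcal O}
\newcommand{\JJ}{\mathcal J}
\newcommand{\LL}{\mathcal L}
\newcommand{\eps}{\varepsilon}
\newcommand{\nint}[1]{\langle #1\rangle}

\begin{document}

\title{The generalised Baker--Schmidt problem without monotonicity}
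\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Generalised Baker--Schmidt Problem asks for a zero--infinity law for the Hausdorff measure of the dually $\Psi$-approximable points on a nondegenerate $k$-dimensional manifold in $\R^n$. We study it in the form posed by Hussain, Schleischitz and Simmons, where $\Psi$ is an arbitrary multivariable approximating function. We prove that both halves of the law hold on every nondegenerate manifold for almost every inhomogeneous shift. For a fixed shift there is a critical ambient dimension $N_k=\binom{2k+1}{k}-1$. The homogeneous convergence half fails on every nondegenerate manifold if $n>N_k$, and holds on almost every analytic manifold if $n\le N_{k-1}$. If $k+1$ is prime, it holds on a Severi--Brauer variety with $n=N_k$, so that the bound is exact.
\end{abstract}
\maketitle

\section{Introduction: dual approximation on manifolds}

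Write $\|\cdot\|$ for the maximum norm. A \emph{multivariable approximating function} is any function $\Psi:\Z^n\to[0,\infty)$ that tends to $0$ at infinity. Given such a $\Psi$, a submanifold $\MM\subset\R^n$ and a \emph{shift} $\theta:\MM\to\R$, put
\[
W^\theta_\MM(\Psi)=\{x\in\MM:\ |q\cdot x-p-\theta(x)|<\Psi(q)\text{ for infinitely many }(p,q)\in\Z\times\Z^n\}.
\]
All manifolds are $C^\infty$. We call $\MM$ \emph{nondegenerate} if, at every point, the partial derivatives of positive order of a local parametrisation span $\R^n$.

When $\MM=\R^n$, the theorems of Khintchine, Jarn\'ik, Groshev and Schmidt relate the size of this set to a single series. In dimension $k$, and for the Hausdorff measure $\HH^f$, the corresponding series is
\begin{equation}\label{series}
\Sigma_f(\Psi)=\sum_{q\ne0,\ \Psi(q)>0}\|q\|^k\,\Psi(q)^{1-k}f\Big(\frac{\Psi(q)}{\|q\|}\Big).
\end{equation}
Hussain, Schleischitz and Simmons \cite{HSS} asked whether it governs approximation on all nondegenerate manifolds. The question is repeated in \cite{HS}.

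\begin{GBSP}
Suppose that $\MM\subset\R^n$ is nondegenerate of dimension $k$, and that the dimension function $f$ satisfies
\begin{equation}\label{F}
r^{1-k}f(r)\text{ is nondecreasing},\qquad r^{-k}f(r)\text{ is nonincreasing},\qquad \lim_{r\to0}r^{-k}f(r)=\infty.
\end{equation}
Is it true, for every multivariable approximating function $\Psi$, that $\HH^f(W^\theta_\MM(\Psi))$ is $0$ when $\Sigma_f(\Psi)$ converges and $\infty$ when it diverges?
\end{GBSP}

Since $\Psi$ is arbitrary, it may be supported on exactly those vectors $q$ that behave worst on $\MM$. One therefore cannot average over $q$, as one does in the monotonic theory.

\smallskip
\noindent{\bf Notation.} For $f(r)=r^s$ we write $\HH^s$ and $\Sigma_s$. The Lebesgue measure of $E$ is $|E|$, and $\nint y$ is the distance from $y$ to $\Z$. For a multi-index $a$, $|a|$ is the sum of its entries. The relation $A\lesssim B$ means $A\le CB$, where $C$ depends only on the data fixed in the argument and on any subscripts. We write $A\asymp B$ for $A\lesssim B\lesssim A$.

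\subsection{Historical progression towards the non-monotonic GBSP}

Most earlier results assume that the approximating function is monotonic.

\begin{itemize}
\item[1970--83.] Baker and Schmidt \cite{BS} and Bernik \cite{Bernik} found the Hausdorff dimension on the Veronese curve.
\item[1998--2002.] Kleinbock and Margulis \cite{KM} proved that nondegenerate manifolds are extremal. The Lebesgue measure law followed in \cite{Ber,BKM,BBKM}.
\item[2006--13.] The divergence half for Hausdorff measure was proved on all nondegenerate manifolds, in \cite{BDV} for $\theta=0$ and in \cite{BBV} for general smooth $\theta$.
\item[2017--18.] The convergence half for $\HH^s$ on planar curves was proved in \cite{Huang,BHH}.
\end{itemize}

Much less is known for arbitrary $\Psi$.

\begin{itemize}
\item[1957.] In Euclidean space, Cassels \cite[Chapter VII]{Cassels} showed that Khintchine's theorem needs no monotonicity if one asks only for almost every shift.
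\item[2018.] Hussain, Schleischitz and Simmons \cite{HSS} proved the convergence half on hypersurfaces with nonsingular Hessian, for $n\ge3$ and under a mild condition on $f$.
\item[2019.] The same authors \cite{HSS2} showed that it fails on the parabola.
\item[2023.] Hussain and Schleischitz \cite{HS} extended \cite{HSS} to some manifolds of higher codimension. Their Hessian condition forces $n\le 2k$.
\end{itemize}

\subsection{Statements and corollaries of main results}

Our first theorem says that the GBSP has a positive answer, on every nondegenerate manifold, once a typical constant is added to the shift.

\begin{theorem}\label{thmA}
Let $\MM\subset\R^n$ be nondegenerate of dimension $k\geq1$, let $\theta:\MM\to\R$ be locally Lipschitz, let $\Psi$ be a multivariable approximating function, and let $f$ be a dimension function satisfying \eqref{F}. Then for almost every $t\in\R$,
\[
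\HH^f\big(W_\MM^{\theta+t}(\Psi)\big)=\begin{cases}0&\text{if }\Sigma_f(\Psi)<\infty,\\ \infty&\text{if }\Sigma_f(\Psi)=\infty.\end{cases}
\]
For $f(r)=r^k$ the same holds with ``full measure'' in place of $\infty$.
\end{theorem}

In particular, the coefficient vectors may be restricted to any set at all.

\begin{corollary}
Let $\mathcal Q\subset\Z^n\setminus\{0\}$ be infinite, and let $\nu=\inf\{u:\sum_{q\in\mathcal Q}\|q\|^{-u}<\infty\}$. Fix $\tau>\nu$, and let $\Psi(q)=\|q\|^{-\tau}$ on $\mathcal Q$ and $\Psi=0$ elsewhere. If $\MM$ is nondegenerate of dimension $k$, then for almost every $t$,
\[
\dim_\HH W^t_\MM(\Psi)=k-1+\frac{\nu+1}{\tau+1}.
\]
\end{corollary}

For a fixed shift the answer is different. Say that $\MM$ has the \emph{convergence property} for $\theta$ if
\[
\Sigma_s(\Psi)<\infty\quad\Longrightarrow\quad\HH^s\big(W^\theta_\MM(\Psi)\big)=0
\]
for all $s\in(k-1,k)$ and all multivariable approximating functions $\Psi$. Put
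\[
N_k=\binom{2k+1}{k}-1,\qquad\text{so that}\qquad N_0,N_1,N_2,\ldots=0,\ 2,\ 9,\ 34,\ 125,\ 461,\ 1715,\ \ldots
\]

\begin{theorem}\label{thmB}
Let $1\le k\le n$.
\begin{itemize}
\item[(i)] If $n>N_k$, then no nondegenerate $k$-dimensional manifold $\MM\subset\R^n$ has the convergence property for $\theta=0$. Indeed, there are $s\in(k-1,k)$ and $\Psi$ with $\Sigma_s(\Psi)<\infty$ and $\HH^k(W^0_\MM(\Psi))>0$.
\item[(ii)] Suppose that $n\le N_{k-1}$. Let $U\subset\R^k$ be open, and let $g_0:U\to\R^n$ and $\vartheta:U\to\R$ be analytic. For almost every polynomial map $P:\R^k\to\R^n$ of degree at most $n$, every manifold parametrised by $g=g_0+P$ on an open subset of $U$ has the convergence property for the shift given by $\theta\circ g=\vartheta$.
\item[(iii)] If $k+1$ is prime and $n\le N_k$, then some nondegenerate analytic $k$-dimensional manifold in $\R^n$ has the convergence property for $\theta=0$.
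\end{itemize}
\end{theorem}

The exceptional set in (ii) does not depend on $\Psi$ or $s$. For each $n$, parts (i) and (ii) together cover all dimensions $k$ but one. The largest $n$ for which the homogeneous convergence property can hold on a nondegenerate $k$-dimensional manifold is therefore of order $4^k/\sqrt k$. When $k+1$ is prime it is exactly $N_k$: for instance, it is $2$ for curves, $9$ for surfaces and $125$ in dimension four.

Part (iii) rests on a general result for Fano varieties. A nonzero section $F$ of a line bundle on a smooth variety $X$ is \emph{log canonical} if $|F|^{-2c}$ is locally integrable on $X(\C)$ for every $c<1$. This is so, for example, if its divisor is smooth.

\begin{theorem}\label{thmC}
Let $X$ be a smooth, geometrically connected, projective variety of dimension $k$ over $\Q$, and let $\LL$ be an ample line bundle with $-K_X-\LL$ nef. Let $F_0,\dots,F_n\in H^0(X,\LL)$ be linearly independent, and let $\MM$ be a manifold parametrised by $(F_1/F_0,\dots,F_n/F_0)$ on an open subset of $X(\R)$. Suppose that $k-1<s<k$ and $\Sigma_s(\Psi)<\infty$. Then for $\HH^s$-almost every $x\in\MM$, the inequality $|q\cdot x-p|<\Psi(q)$ has only finitely many solutions for which $q_1F_1+\dots+q_nF_n-pF_0$ is log canonical.
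\end{theorem}

We discuss the log canonical condition in Section \ref{seclc}, where Theorem \ref{thmB}(iii) is deduced.

\begin{remark}
We do not determine the typical behaviour for $N_{k-1}<n\le N_k$, nor whether (iii) holds when $k+1$ is composite. We do not treat divergence for a fixed shift. The functions $\Psi$ in (i) are far from monotonic, so (i) says nothing against the monotonic form of the problem.
\end{remark}

\section{Proofs of the main theorems}

\subsection{Preliminaries}

We collect the results that will be quoted.

\smallskip\noindent\emph{Hausdorff measure.}
A dimension function is a continuous increasing function with $f(0)=0$. The \emph{$f$-cost} of a family of sets $B_i$ is $\sum f(\operatorname{diam}B_i)$. By the Hausdorff--Cantelli lemma, $\HH^f(\limsup B_i)=0$ if the cost is finite. In the other direction, let $h$ be a dimension function with $h(r)/r$ increasing to $\infty$ as $r\to0$.
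\begin{itemize}
\item[(H1)] (Mass transference \cite{BV1}.) If $r_i\to0$ and $\limsup B(\alpha_i,h(r_i))$ has full measure in $[0,1]$, then $[0,1]\cap\limsup B(\alpha_i,r_i)$ has infinite $\HH^h$-measure.
\item[(H2)] (Slicing \cite{BV2}.) If a Borel set in $\R^k$ meets a positive measure set of parallel lines in sets of infinite $\HH^h$-measure, then it has infinite $\HH^f$-measure for $f(r)=r^{k-1}h(r)$.
\end{itemize}

\smallskip\noindent\emph{A Kakeya-type estimate.}
We use the polynomial case of a theorem of Zahl \cite[\S1.4]{Zahl}.

\begin{thmZ}
Fix $D\geq1$ and $\eps>0$, and let $\tau>0$ be small enough. Let $\mathcal F$ be a set of polynomials of degree at most $D$, bounded by $5$ on $[0,1]$. Suppose that every ball of radius $r\ge\tau$ in $C^D[0,1]$ contains at most $r/\tau$ of them. Then
\[
\int_0^1\!\!\int_\R\#\{F\in\mathcal F:|F(u)-y|<\tau\}^{1+1/D}\,dy\,du\le\tau^{1-\eps}\,\#\mathcal F.
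\]
\end{thmZ}

\noindent\emph{Tame geometry.}
Let $(S_\omega)$ be a globally subanalytic family of subsets of a fixed cube in $\R^k$.
\begin{itemize}
\item[(T1)] For $0<r\lesssim1$, each $S_\omega$ can be covered by $O(r^{1-k}+|S_\omega|r^{-k})$ cubes of side $r$, uniformly in $\omega$ \cite[Chapter 5]{YC}.
\item[(T2)] The function $\omega\mapsto|S_\omega|$ is definable in the o-minimal structure $\R_{\mathrm{an},\exp}$ \cite{CLR}. Hence, as a function of any one parameter, it has $O(1)$ intervals of monotonicity, uniformly in the others.
\end{itemize}

\smallskip\noindent\emph{Singularities.}
For a plurisubharmonic function $\varphi$ and a compact set $Z$, let $c_Z(\varphi)$ be the supremum of those $c$ for which $e^{-2c\varphi}$ is integrable near $Z$. For an effective $\Q$-divisor $\mathsf D$ on a smooth projective variety $Y$, let $\JJ(\mathsf D)\subset\OO_Y$ be its multiplier ideal \cite[Chapter 9]{Laz}. It is defined over $\Q$ if $Y$ and $\mathsf D$ are. If locally $\mathsf D=c\operatorname{div}G$, it consists of the germs $R$ for which $|R|^2|G|^{-2c}$ is locally integrable on $Y(\C)$.
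\begin{itemize}
\item[(S1)] (Demailly--Koll\'ar \cite[Main Theorem 0.2]{DK}.) The function $c_Z$ is lower semicontinuous for the $L^1_{\rm loc}$ topology. If $c<c_Z(\varphi)$ and $\varphi_j\to\varphi$ in this topology, then $e^{-2c\varphi_j}\to e^{-2c\varphi}$ in $L^1$ near $Z$.
\item[(S2)] (Nadel vanishing \cite[\S9.4]{Laz}.) If $B$ is a divisor and $B-K_Y-\mathsf D$ is ample, then $H^i(Y,\JJ(\mathsf D)\otimes\OO(B))=0$ for $i>0$.
\item[(S3)] (Restriction \cite[\S9.5]{Laz}.) If $Y'$ is a smooth subvariety not contained in the support of $\mathsf D$, and $\JJ(\mathsf D|_{Y'})=\OO_{Y'}$, then $\JJ(\mathsf D)=\OO_Y$ near $Y'$.
\end{itemize}
The following standard fact lets us pass from complex to real points.

\begin{lemma}\label{real}
Let $R,G_1,\dots,G_j$ be nonzero regular functions on a smooth irreducible variety $Y$ over $\R$, let $c>0$, and put $\Xi=|R|(\sum|G_i|^2)^{-c/2}$. If $\Xi^2$ is locally integrable on $Y(\C)$, then $\Xi$ is locally integrable on $Y(\R)$.
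\end{lemma}

\begin{proof}
Take a log resolution over $\R$ of the ideals $(R)$ and $(G_1,\dots,G_j)$. Near a real point of the resolution there are coordinates $y_i$, defined over $\R$, in which $\Xi$ times the modulus of the Jacobian is comparable to $\prod|y_i|^{e_i}$. The hypothesis gives $e_i>-1$ for all $i$, and this implies real integrability.
\end{proof}

\subsection{Proof of Theorem \ref{thmA}}

Put $h(r)=r^{1-k}f(r)$ and $\rho_q=\Psi(q)/\|q\|$, so that $\Sigma_f(\Psi)=\sum\|q\|h(\rho_q)$.

The convergence half is quick. Cover a compact piece of $\MM$ by $O(\rho_q^{-k})$ sets of diameter at most $\rho_q$. On each of them $q\cdot x-\theta(x)$ varies by $O(\Psi(q))$. So the set of $t\in[0,1]$ for which it contains a solution of $\nint{q\cdot x-\theta(x)-t}<\Psi(q)$ has measure $O(\Psi(q))$. The mean over $t$ of the $f$-cost of the sets containing a solution is thus $O(\Psi(q)\rho_q^{-k}f(\rho_q))=O(\|q\|h(\rho_q))$. Sum over $q$ and apply the Hausdorff--Cantelli lemma.

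For divergence we reduce to curves $\gamma$ and consider neighbourhoods of the graphs $y=q\cdot\gamma(x)$ modulo $1$. In Euclidean space the corresponding sets are pairwise independent, which is the basis of Cassels' theorem. Here independence is spoilt where two graphs are nearly tangent. We shall show that all such tangencies can be removed at a small cost.

Say that a smooth curve $\gamma:[0,1]\to\R^n$ has \emph{type $L$} if $\gamma''(x),\dots,\gamma^{(L)}(x)$ span $\R^n$ for every $x$. The next lemma is a form of Sprind\v zuk's fibering argument; see \cite{Zhao} for versions with finite smoothness.

\begin{lemma}\label{fibre}
Each point of a nondegenerate manifold has a neighbourhood parametrised by a smooth embedding $g$ of $[0,1]\times[0,1]^{k-1}$ such that, for some $L$, all the curves $g(\cdot,u)$ have type $L$.
\end{lemma}

\begin{proof}
Let $g_0$ be a parametrisation centred at the point, whose derivatives of orders $1,\dots,l$ at $0$ span $\R^n$. Fix an integer $B>l(l+1)^k$, and put $d_i=B+(l+1)^i$, $L=(l+1)B$ and $\zeta(x)=(x^{d_1},\dots,x^{d_k})$. The numbers $a\cdot d$ with $1\le|a|\le l$ are distinct and lie in $[2,L]$, whereas $a\cdot d>L$ if $|a|>l$. Hence the $x$-derivatives of $g_0(z+\zeta(x))$ of orders $2,\dots,L$ span $\R^n$ at $(z,x)=(0,0)$, and so also nearby. For small $x_1>0$, the map $(x,u)\mapsto(0,u)-\zeta(x_1)+\zeta(x)$ is a local diffeomorphism taking $(x_1,0)$ to $0$. Compose it with $g_0$, restrict, and rescale.
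\end{proof}

Fix a curve $\gamma$ of type $L$, and let $F=b\cdot\gamma$ with $b\ne0$. By compactness, $[0,1]$ splits into $O(1)$ intervals, on each of which $|F^{(j)}|\gtrsim\|b\|$ for some fixed $j\in[2,L]$. Therefore $F''$ has $O(1)$ zeros, and van der Corput's sublevel set lemma gives
\begin{equation}\label{sub}
\big|\{|F-y|\le\lambda\|b\|\}\big|+\big|\{|F'|\le\lambda\|b\|\}\big|\lesssim\lambda^{1/L}\qquad(y\in\R,\ \lambda>0).
\end{equation}
In particular, the oscillation of $F$ on an interval of length $\ell$ is $\gtrsim\|b\|\ell^L$. Put
\[
\kappa=\frac1{2nL},\qquad\eta=\frac{\kappa}{4L}.
\]
We first show that, on a short interval, somewhat fewer than $1/\delta$ graphs rarely come within $2\delta$ of one another.

\begin{lemma}\label{collide}
There is $c>0$ such that the following holds for small $\delta$. Let $J\subset[0,1]$ be an interval of length $\ell\in[\delta^\kappa/2,\delta^\kappa]$, and let $B\subset\Z^n$ satisfy $\#B\le2\delta^{\eta-1}$ and $\operatorname{diam}B\le3\delta^{-L}$. Then
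\[
\sum_{q\in B}\big|\{x\in J:\nint{(q-q')\cdot\gamma(x)}\le2\delta\text{ for some }q'\in B\setminus\{q\}\}\big|\lesssim\delta^c\,\ell\,\#B.
\]
\end{lemma}

\begin{proof}
Translate $B$ so that it contains $0$, and parametrise $J$ affinely by $u\in[0,1]$. Fix $D$ with $\kappa(D+1)>L+1$, and let $P_b(u)$ be the Taylor polynomial of degree $D$ of $b\cdot\gamma$ at $u=0$. It is linear in $b$. For $b\in B-B$ it is within $\delta$ of $b\cdot\gamma$ on $J$. Put $\Delta=\delta^{1-\eta}/6$. Since $\ell^{L}\ge\ell^{nL}\asymp\delta^{1/2}$, which is much larger than $\Delta$, we have
\begin{equation}\label{osc}
\operatorname{osc}P_b\gtrsim\|b\|\ell^L\quad\text{and}\quad\operatorname{osc}P_b>\Delta\qquad(0\ne b\in B-B).
\end{equation}

Choose $Y\asymp\delta^{-L}$ with $|P_q|\le Y$ on $[0,1]$ for all $q\in B$. Let $\mathcal F$ consist of the distinct polynomials $(P_q-p)/Y$ with $q\in B$, $p\in\Z$ and $|p|\le4Y$. We check the hypothesis of Theorem Z with $\tau=\Delta/Y$. Consider a ball of radius $r/Y$ with $r\ge\Delta$. If $r\ge1$, it contains at most $3r\#B\le r/\Delta$ members of $\mathcal F$. If $r<1$ and it contains more than one member, then \eqref{osc} gives $r\gtrsim\ell^L$ and bounds the number of members by $O((r\ell^{-L})^n)=O(r\delta^{-1/2})$. This is at most $r/\Delta$ for small $\delta$.

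Let $\mu_q(u)$ be the number of $q'\in B\setminus\{q\}$ with $\nint{P_{q-q'}(u)}\le\Delta/2$. If $|p|\le Y$ and $|y-(P_q(u)-p)/Y|<\tau/2$, then at least $\mu_q(u)$ members $F$ of $\mathcal F$ satisfy $|F(u)-y|<\tau$. The integral in Theorem Z is therefore at least $Y\tau\sum_q\int\mu_q^{1/D}$. As $\#\mathcal F\lesssim Y\#B$ and $\tau\ge\delta^{L+2}$, we obtain
\begin{equation}\label{mult}
\sum_{q\in B}\int_0^1\mu_q^{1/D}\,du\lesssim_\eps\delta^{-\eps}\,\#B\qquad\text{for every }\eps>0.
\end{equation}

Now fix $q$. Let $I$ run over the components of the sets $\{u:\nint{P_{q-q'}(u)}\le\Delta/2\}$ for $q'\ne q$, so that $\sum1_I=\mu_q$. By \eqref{osc} no $I$ is all of $[0,1]$. Hence $\max_I|P_{q-q'}-p|=\Delta/2$ for the relevant integer $p$. By the Remez inequality, the set $Z_I\subset I$ on which $|P_{q-q'}-p|\le3\delta$ satisfies $|Z_I|\lesssim\lambda|I|$, where $\lambda=\delta^{\eta/D}$.

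Let $G=\{\mu_q>\lambda^{-1/2}\}$. The intervals with $|I\cap G|\le|I|/2$ have total length at most $2\lambda^{-1/2}$. The union of the others has measure at most $4|G|$, because a finite family of intervals has a subfamily with the same union and multiplicity at most two. Thus
\[
\Big|\bigcup Z_I\Big|\lesssim\lambda^{1/2}+|G|\le\lambda^{1/2}+\lambda^{1/(2D)}\int_0^1\mu_q^{1/D}\,du.
\]
After rescaling, the set in the statement lies in $\bigcup Z_I$. Sum over $q$ and use \eqref{mult} with $\eps=\eta/(4D^2)$.
\end{proof}

For an integer $K\ge1$ define the tangency sets
\[
T_\delta(b)=\{x\in[0,1]:\nint{b\cdot\gamma(x)}\le2\delta,\ |b\cdot\gamma'(x)|\le K\}.
\]

\begin{proposition}\label{tangent}
There is $c>0$ such that, for small $\delta$ and every $A\subset\Z^n$ with $\#A\le4K/\delta$,
\[
\sum_{q\in A}\Big|\bigcup_{q'\in A\setminus\{q\}}T_\delta(q-q')\Big|\lesssim_K\delta^{c-1}.
\]
\end{proposition}

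\begin{proof}
Constants in this proof may depend on $K$. The set $\{|b\cdot\gamma'|\le K\}$ consists of $O(1)$ intervals, on each of which $b\cdot\gamma$ varies by at most $K$. So \eqref{sub} gives $|T_\delta(b)|\lesssim(\delta/\|b\|)^{1/L}$. For each $q$, the differences $b=q-q'$ with $\|b\|\le\delta^{-\kappa}$ therefore contribute $O(\delta^{1/L-n\kappa})=O(\delta^{1/(2L)})$. Those with $\|b\|\ge\delta^{-L}$ contribute $O(\#A\,\delta^{1+1/L})=O(\delta^{1/L})$. The rest fall into $O(\log(1/\delta))$ ranges $R\le\|b\|<2R$ with $\delta^{-\kappa}\le R\le\delta^{-L}$, and it suffices to treat one of these.

Divide $[0,1]$ into intervals $J$ of equal length $\ell\in[\delta^\kappa/2,\delta^\kappa]$, and choose $x_J\in J$. If $T_\delta(b)$ meets $J$, then $|b\cdot\gamma'(x_J)|\le K+O(\ell R)\lesssim\ell R$. For each $J$, partition $A$ into \emph{cells}, according to the grid cube of side $R/4$ containing $q$ and the grid interval of length $\ell R$ containing $q\cdot\gamma'(x_J)$. Call two cells \emph{linked} if they contain vectors $q$ and $q'$, respectively, with $R\le\|q-q'\|<2R$ and $T_\delta(q-q')\cap J\ne\emptyset$. Each cell is linked to $O(1)$ others. Moreover, \emph{every} pair $q,q'$ taken from two linked cells satisfies
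\begin{equation}\label{linked}
R/2\le\|q-q'\|\le3R,\qquad|(q-q')\cdot\gamma'|\lesssim\ell\,\|q-q'\|\quad\text{on }J.
\end{equation}

Let $m=\lfloor\delta^{\eta-1}\rfloor$. Call $J$ \emph{crowded} if some two linked cells both have more than $m$ elements. Then \eqref{linked} holds for at least $m^2$ pairs. By \eqref{sub}, the crowded intervals have total length $O((\#A)^2\ell^{1/L}/m^2)=O(\delta^{2\eta})$. They contribute $O(\delta^{2\eta-1})$ to the sum.

Suppose that $J$ is not crowded. For each linked pair of cells, split the larger into as few parts of size at most $m$ as possible, and join the smaller to each part. The resulting sets $B$ satisfy the hypotheses of Lemma \ref{collide}, and their sizes add up to $O(\#A)$. Every pair $q,q'$ in our range for which $T_\delta(q-q')$ meets $J$ lies in one of them. So $J$ contributes $O(\delta^c\ell\,\#A)$. Summing over $J$ and $R$, and decreasing $c$, completes the proof.
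\end{proof}

\begin{proposition}\label{leb}
Let $\Phi:\Z^n\to[0,\infty)$ satisfy $\sum\Phi(q)=\infty$. For almost every $(x,y)\in[0,1]\times\R$ there is $\eps>0$ such that
\[
\nint{q\cdot\gamma(x)-y}<\Phi(q)\quad\text{and}\quad|q\cdot\gamma'(x)|\ge\eps\|q\|
\]
for infinitely many $q$.
\end{proposition}

\begin{proof}
After decreasing $\Phi$, we may assume that it tends to $0$ and that its nonzero values are powers of $1/2$. Fix $K$. Choose a finite set $A$ of arbitrarily large vectors on which $0<\Phi\le\delta_0$, with $\delta_0$ small, and such that $S=\sum_A\Phi$ lies in $[K,2K]$. For dyadic $\delta\le\delta_0$ put
\[
A_\delta=\{q\in A:\Phi(q)=\delta\},\qquad X_{q,\delta}=\bigcup_{q'\in A_\delta\setminus\{q\}}T_\delta(q-q').
\]
Let $A'$ consist of the $2K/\delta$ vectors in $A$ for which $|X_{q,\delta}|$ is largest, or of all of $A$ if there are fewer. Since $S\le2K$, Proposition \ref{tangent} applied to $A'\cup A_\delta$ gives
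\begin{equation}\label{deleted}
\sum_{q\in A,\ \Phi(q)\le\delta}\Phi(q)\,|X_{q,\delta}|\le\delta\sum_{q\in A'}|X_{q,\delta}|\lesssim_K\delta^c.
\end{equation}
Let $E_q$ be the set of $(x,y)\in[0,1]^2$ such that
\[
\nint{q\cdot\gamma(x)-y}<\Phi(q),\qquad|q\cdot\gamma'(x)|\ge K^{-L}\|q\|,\qquad x\notin X_{q,\delta}\ \text{ for all }\delta\ge\Phi(q).
\]
From now on, implied constants are independent of $K$. If $\delta_0$ is small in terms of $K$, then \eqref{sub} and \eqref{deleted} give $\sum_A|E_q|\ge2S(1-O(1/K))$.

Let $q\ne q'$ lie in $A$, with $\Phi(q)\le\Phi(q')=\delta$, and put $F=(q-q')\cdot\gamma$. On $E_q\cap E_{q'}$ we have $\nint{F(x)}\le2\delta$ and $x\notin T_\delta(q-q')$, so $|F'(x)|>K$. The set $\{|F'|>K\}$ splits into $O(1)$ intervals $I$ on which $F'$ is monotonic. The image under $F$ of Lebesgue measure on $I$ has a monotonic density on $F(I)$, bounded by $1/K$. Modulo $1$, its density is therefore at most $|I|+1/K$. The length of the intersection of two arcs of $\R/\Z$ of radii $\Phi(q)$ and $\Phi(q')$, as a function of the difference of their centres, has integral $4\Phi(q)\Phi(q')$. Hence
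\[
|E_q\cap E_{q'}|\le4\Phi(q)\Phi(q')\,(1+O(1/K)).
\]
By the Cauchy--Schwarz inequality,
\[
\Big|\bigcup_{q\in A}E_q\Big|\ge\frac{4S^2(1-O(1/K))}{2S+4S^2(1+O(1/K))}\ge1-O(1/K).
\]
Using infinitely many disjoint sets $A$, we get the conclusion with $\eps=K^{-L}$ on a subset of $[0,1]^2$ of measure $1-O(1/K)$. Let $K\to\infty$.
\end{proof}

\noindent{\bf Conclusion.}
Suppose that $\Sigma_f(\Psi)=\infty$. We may assume that $h(r)\to0$ as $r\to0$. Otherwise, choose $q_j$ with $\Psi(q_j)>0$ and $\|q_j\|\ge2^j$, and replace $h$ by $\sqrt r+\sum_j\|q_j\|^{-1}\min(1,r/\rho_{q_j})$. This function is smaller near $0$ and tends to $0$, and both \eqref{F} and the divergence persist.

Choose $\Phi$ supported on $\{q\ne0:\Psi(q)>0\}$ with
\[
\Phi(q)\to0,\qquad\Phi(q)=o\big(\|q\|h(\rho_q)\big),\qquad\sum\Phi(q)=\infty.
\]
Take a chart $g$ from Lemma \ref{fibre}. Apply Proposition \ref{leb} to each curve $\gamma=g(\cdot,u)$, substitute $y=\theta(\gamma(x))+t$, and use Fubini's theorem. For almost every $t$, almost every $u$ and almost every $x\in(0,1)$, there are $\eps>0$ and infinitely many $(p,q)$ with
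\[
|G_{p,q}(x)|<\Phi(q),\qquad|q\cdot\gamma'(x)|\ge\eps\|q\|,\qquad\text{where }G_{p,q}=q\cdot\gamma-\theta\circ\gamma-t-p.
\]
If $f(r)=r^k$, then $\Phi=o(\Psi)$, and the theorem follows because countably many charts cover $\MM$.

Otherwise, fix such $t$ and $u$, and let $\lambda_0$ be a Lipschitz constant for $\theta\circ\gamma$. Choose $c\in(0,1]$ so that each $G_{p,q}$ with $q\neq 0$ has Lipschitz constant at most $\|q\|/c$. For each $q$, consider the zeros $\alpha$ of the functions $G_{p,q}$ at which $|q\cdot\gamma'(\alpha)|\ge\lambda_0+1$. There are finitely many. For $x$ and large $q$ as above, one of them satisfies
\[
|x-\alpha|\le\frac{4\Phi(q)}{\eps\|q\|}<c\,h(\rho_q)\le h(c\rho_q).
\]
By (H1), the limsup of the intervals $B(\alpha,c\rho_q)$ has infinite $\HH^h$-measure in $[0,1]$. On each such interval $|G_{p,q}|<\Psi(q)$. Now (H2), and the fact that $g$ is bi-Lipschitz, give $\HH^f(W^{\theta+t}_\MM(\Psi))=\infty$. \qed

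\subsection{Proof of Theorem \ref{thmB}(i)}

From now on we write $\sigma=s-k+1\in(0,1)$, so that $\Sigma_s(\Psi)=\sum\|q\|^{1-\sigma}\Psi(q)^\sigma$.

Let $g$ be a chart from Lemma \ref{fibre}, and put $\beta=(N_k+1)/(n+1)<1$. For large $j$ let $r=2^{-j}$ and $Q=Cr^{-\beta}$, where $C$ is a large constant. Divide $[0,1]^k$ into cubes of side $r$, and let $z$ be the centre of one of them. For $(p,q)\in\Z^{n+1}\cap[0,Q]^{n+1}$ and $F=q\cdot g-p$, the numbers $\partial^aF(z)$ with $|a|\le k$ are $O(Q)$. Cut the range of $\partial^aF(z)$ into intervals of length $Qr^{k+1-|a|}$. Since
\[
\sum_{|a|\le k}(k+1-|a|)=\sum_{i=0}^k\binom{k+i}{k}=N_k+1,
\]
this gives $O(r^{-N_k-1})$ boxes, fewer than $Q^{n+1}$ if $C$ is large. Subtract two vectors $(p,q)$ that give the same box, and apply Taylor's theorem. We obtain $(p,q)\ne0$ with $\|q\|\le Q$ and
\[
|q\cdot g-p|<\psi_j:=C'Qr^{k+1}
\]
on the whole cube, where $C'$ is a constant. Here $q\ne0$, because $\psi_j<1$.

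Let $\mathcal Q_j$ be the set of the at most $r^{-k}$ vectors $q$ so obtained. Put $\Psi(q)=\max\{\psi_j:q\in\mathcal Q_j\}$, with $\Psi(q)=0$ if there is no such $j$. This is a multivariable approximating function, and
\[
\Sigma_s(\Psi)\lesssim\sum_j2^{-j((k+1)\sigma-k-\beta)}<\infty\qquad\text{for}\quad\frac{k+\beta}{k+1}<\sigma<1.
\]
Since $\psi_j\to0$, each point $g(x)$ lies in $W^0_\MM(\Psi)$ or on a rational hyperplane. By \eqref{sub} and Fubini's theorem, the second alternative holds only for a null set of $x$. \qed

\subsection{A covering criterion}

Let $g$ and $\vartheta$ be analytic near a closed cube $\Omega\subset\R^k$, with values in $\R^n$ and $\R$ respectively. Put
\[
S(p,q,\delta)=\{x\in\Omega:|q\cdot g(x)-\vartheta(x)-p|<\delta\}.
\]

\begin{proposition}\label{cover}
Let $\mathcal P\subset\Z\times(\Z^n\setminus\{0\})$, and suppose that for every $\eps>0$,
\begin{equation}\label{star}
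|S(p,q,\delta)|\lesssim_\eps\delta\,(\|q\|/\delta)^\eps\qquad\big((p,q)\in\mathcal P,\ 0<\delta\le1\big).
\end{equation}
If $k-1<s<k$ and $\Sigma_s(\Psi)<\infty$, then the set of points lying in $S(p,q,\Psi(q))$ for infinitely many $(p,q)\in\mathcal P$ is $\HH^s$-null.
\end{proposition}

\begin{proof}
We may increase $\Psi$ so that $\Psi(q)\ge\|q\|^{-(n+2)/\sigma}$, as this keeps the series convergent. Fix a large $q$. Put $\delta=\Psi(q)$ and $v(y)=|S(y,q,\delta)|$ for $y\in\R$. With all parameters real, the sets $S(y,q,\delta)$ form a globally subanalytic family. If $v(y)=0$, the set is empty. Otherwise (T1) with $r=v(y)$ gives a cover of it with $r^s$-cost $O(v(y)^\sigma)$. By (T2), comparing sum and integral on each interval of monotonicity,
\[
\sum_{p:(p,q)\in\mathcal P}v(p)^\sigma\lesssim\int_\R v(y)^\sigma\,dy+\max_{p:(p,q)\in\mathcal P}v(p)^\sigma.
\]
The function $v$ has integral $2\delta|\Omega|$ and is supported in an interval of length $O(\|q\|)$. By H\"older's inequality the first term is $O(\|q\|^{1-\sigma}\delta^\sigma)$. So is the second, by \eqref{star} with small $\eps$, because $\sigma<1$ and $1/\delta$ is at most a fixed power of $\|q\|$. Sum over $q$ and apply the Hausdorff--Cantelli lemma.
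\end{proof}

\subsection{Proof of Theorem \ref{thmB}(ii)}

We shall bound the $(n+1)$-st moment of $|S(p,q,\delta)|$ as the manifold varies. This requires the integrability of the reciprocal of a Vandermonde-type determinant, a question of the kind studied by Berman \cite{Berman} under the name of Gibbs stability. Following de Fernex, Ein and Musta\c t\u a \cite{dFEM}, we reduce it to counting lattice points in a simplex. Lower bounds for such counts are discussed in \cite[\S57]{Kollar}. We need the following sharp one.

\begin{lemma}\label{lattice}
Let $w\in(0,\infty)^k$ have arithmetic mean $\bar w$, and let $t>0$. Then
\[
\#\{a\in\Z_{\ge0}^k:w\cdot a<t\bar w\}\ge B_k(t):=\frac{t(t+1)\cdots(t+k-1)}{k!}.
\]
\end{lemma}

\begin{proof}
This is clear if $k=1$ or $t\le1$. We use induction on $k$ and on $\lceil t\rceil$. Normalise so that $\bar w=1$, and let $\omega\in[1,k)$ be the largest entry of $w$. The other entries have mean $(k-\omega)/(k-1)$. Separate the points $a$ according to whether the coordinate of weight $\omega$ vanishes. By induction their number is at least
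\[
\phi(\omega)=B_{k-1}\Big(\frac{(k-1)t}{k-\omega}\Big)+B_k\big(\max(t-\omega,0)\big).
\]
The function $\phi$ is convex on $[1,k)$. From $B_k(t-1)=\frac{t-1}kB_{k-1}(t)$ we get $\phi(1)=B_k(t)$ and
\[
\phi'(1)=\frac{B_{k-1}(t)}{k(k-1)}\Big(\sum_{i=0}^{k-2}\frac{t+k-1}{t+i}-(k-1)\Big)>0.
\]
Hence $\phi(\omega)\ge B_k(t)$.
\end{proof}

Let $e(z)=(z^a)_{|a|\le n}$ for $z\in\C^k$. Let $\Theta(z_0,\dots,z_j)$ be the Euclidean norm of $e(z_0)\wedge\dots\wedge e(z_j)$.

\begin{lemma}\label{gibbs}
If $n\le N_{k-1}$, then $1/\Theta(x_0,\dots,x_n)$ is locally integrable on $(\R^k)^{n+1}$.
\end{lemma}

\begin{proof}
Give the space of complex polynomials of degree at most $n$ in $k$ variables the Hermitian structure in which the monomials are orthonormal. Let $V$ be a subspace of codimension at most $n$; it is nonzero. Put $b_V=\sum|P_i|^2$, where $(P_i)$ is an orthonormal basis of $V$. The plurisubharmonic function $\varphi_V=\frac12\log b_V$ depends continuously on $V$ in $L^1_{\rm loc}$.

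We claim that $c_{\{z\}}(\varphi_V)>1$ for all $z$ and $V$. Translating the variable, we may take $z=0$. The substitutions $z_i\mapsto\lambda^{(n+1)^i}z_i$ preserve $c_{\{0\}}$, and as $\lambda\to0$ they make $V$ converge to a subspace spanned by monomials. By (S1), we may assume that $V$ is spanned by the $z^a$ with $a\in\mathcal A$, where $\mathcal A$ omits at most $n$ multi-indices of degree at most $n$.

If some convex combination $\bar a$ of elements of $\mathcal A$ has all its entries less than $1$, then $b_V\ge\prod|z_i|^{2\bar a_i}$, and the claim follows. If not, the minimax theorem gives $w\in[0,\infty)^k$ with $\sum w_i=1$ and $w\cdot a\ge1$ for all $a\in\mathcal A$. The set $\{a\in\Z^k_{\ge0}:w\cdot a<1\}$ is infinite if some $w_i$ vanishes. Otherwise, by Lemma \ref{lattice}, it has at least
\[
B_k(k)=\binom{2k-1}{k}=N_{k-1}+1\ge n+1
\]
elements. It is closed under decreasing a coordinate, so in either case it has at least $n+1$ elements of degree at most $n$. None of these lies in $\mathcal A$. This contradiction proves the claim.

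By (S1) and the compactness of Grassmannians, the integral of $1/b_V$ over any fixed ball in $\C^k$ is bounded uniformly in $V$. For $j\le n$ we have
\[
\Theta(z_0,\dots,z_j)^2=\Theta(z_0,\dots,z_{j-1})^2\,b_V(z_j),
\]
where $V$ consists of the polynomials vanishing at $z_0,\dots,z_{j-1}$. Integrating in $z_n,z_{n-1},\dots,z_0$ in turn shows that $\Theta^{-2}$ is locally integrable on $(\C^k)^{n+1}$. Now apply Lemma \ref{real}.
\end{proof}

\noindent{\bf Conclusion.}
Fix a closed cube $\Omega\subset U$, and let $P=(P_1,\dots,P_n)$ range over a bounded set of polynomial maps of degree at most $n$. Given $(p,q)$ with $q\neq0$, choose $i$ with $|q_i|=\|q\|$, and fix the other components of $P$. For distinct points $x_0,\dots,x_n\in\Omega$, the condition that they all lie in $S(p,q,\delta)$ confines each $P_i(x_j)$ to an interval of length $2\delta/\|q\|$. The set of such $P_i$ has measure $\lesssim(\delta/\|q\|)^{n+1}/\Theta(x_0,\dots,x_n)$. By Fubini's theorem and Lemma \ref{gibbs},
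\[
\int|S(p,q,\delta)|^{n+1}\,dP\lesssim(\delta/\|q\|)^{n+1}.
\]
So the set of $P$ with $|S(p,q,\delta)|>\delta(\|q\|/\delta)^\eps$ has measure $O\big(\|q\|^{-n-1}(\delta/\|q\|)^{(n+1)\eps}\big)$. This is summable over $q\ne0$, over the $O(\|q\|)$ relevant values of $p$, and over dyadic $\delta\le1$. By the Borel--Cantelli lemma, almost every $P$ satisfies \eqref{star} for all $(p,q)$ with $q\ne0$ and all $\eps$. Cover $U$ by countably many cubes, and apply Proposition \ref{cover} and the fact that $g$ is Lipschitz on each. \qed

\subsection{Proof of Theorem \ref{thmC}}

Let $\Omega$ be a closed cube in an analytic chart of $X(\R)$ on which $F_0\ne0$. Let $g=(F_i/F_0)_{i=1}^n$ and $\vartheta=0$. By Proposition \ref{cover}, it suffices to prove \eqref{star} for the pairs that give log canonical sections. For quadratic polynomials in one variable this follows from the fact that a nonzero discriminant has modulus at least $1$. We construct a substitute for the discriminant, using Viehweg's device of passing to a high power of $X$ \cite{Viehweg}.

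For $v=(v_0,\dots,v_n)$ write $F_v=\sum v_iF_i$. Fix $m\ge2$ and put $c=1-1/m$. Let $Y=\PP^n\times X^m$, let $\pi:Y\to\PP^n$ be the projection, and let $H$ be the pullback of a hyperplane. Let $\mathsf D$ be the divisor of $F_v(x_1)\cdots F_v(x_m)$ on $Y$, and put $\JJ=\JJ(c\mathsf D)$. The class
\[
jH-K_Y-c\mathsf D\equiv(j+n+2-m)H+\sum_{i=1}^m\mathrm{pr}_i^*(-K_X-c\LL)
\]
is ample for $j\ge m-n$. For these $j$, (S2) gives $H^i(Y,\JJ\otimes\OO(jH))=0$ for all $i>0$. Taking $j$ large in the Leray spectral sequence shows that $R^i\pi_*\JJ=0$ for $i>0$. Consequently the ideal sheaf $\mathcal I=\pi_*\JJ\subset\OO_{\PP^n}$ satisfies $H^i(\PP^n,\mathcal I(m-i))=0$ for $1\le i\le n$. By Castelnuovo--Mumford regularity \cite[\S1.8]{Laz}, $\mathcal I$ is generated by finitely many forms $R$ of degree $m$. Everything is defined over $\Q$, so we may take them to have integer coefficients.

These forms have two properties. First, \emph{if $F_v$ is log canonical, then $R(v)\ne0$ for one of them}. Indeed, $\prod|F_v(x_i)|^{-2c}$ is then locally integrable on $X(\C)^m$. By (S3), $\JJ$ is trivial near $\pi^{-1}(v)$. Since $\pi$ is proper, $\mathcal I$ is trivial near $v$.

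Second, each $R$ is a section of $\JJ\otimes\OO(mH)$, so $|R(v)|^2\prod|F_v(x_i)|^{-2c}$ is locally integrable on $Y(\C)$. Put $G_v=F_v/F_0$. By Lemma \ref{real} and homogeneity in $v$,
\begin{equation}\label{integral}
\int_{1/2\le\|v\|\le2}|R(v)|\Big(\int_\Omega|G_v(x)|^{-c}\,dx\Big)^m dv<\infty,
\end{equation}
the outer integral being over real $v$.

Now let $v=(-p,q)$ with $q\neq0$ and $F_v$ log canonical, and let $0<\delta\le1$. We may assume that $S=S(p,q,\delta)$ is nonempty, so that $\|v\|\asymp\|q\|$. Put $\hat v=v/\|v\|$ and $\rho=\delta/(2\|v\|)$. Choose $R$ with $R(v)\ne0$. As $R(v)$ is an integer, $|R(\hat v)|\ge\|v\|^{-m}$. By equivalence of norms on polynomials of degree at most $m$, the integral of $|R|$ over the cube $\|v'-\hat v\|\le\rho$ is $\gtrsim_m\rho^{n+1}|R(\hat v)|$. For $v'$ in this cube we have $|G_{v'}|\lesssim\rho$ on $S$. Hence \eqref{integral} gives
\[
\rho^{n+1}\,\|v\|^{-m}\,|S|^m\rho^{-(m-1)}\lesssim_m1,\qquad\text{that is,}\qquad|S|\lesssim_m\delta\,\rho^{-(n+2)/m}.
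\]
Since $m$ is arbitrary, this is \eqref{star}. \qed

\section{Log canonical condition}\label{seclc}

We first illustrate the condition in Theorem \ref{thmC} by two examples. We then exhibit varieties on which it holds automatically.

\begin{example}
Take $X=\PP^k$ and $\LL=\OO(d)$, with the monomials as sections. The hypothesis on $\LL$ says that $1\le d\le k+1$. So the non-monotonic convergence statement holds for integer polynomials of degree at most $d\le k+1$ in $k$ variables, provided one counts only those whose homogenisation of degree $d$ is nonsingular or, more generally, log canonical. For $k=1$ and $d=2$, this shows that the failure on the parabola found in \cite{HSS2} is due entirely to quadratics of discriminant zero.
\end{example}

\begin{example}
The condition cannot be dropped. Take $d=2$ and $k\ge2$ above. By Dirichlet's theorem, for almost every $x\in[0,1]^k$ there are infinitely many integer affine forms $\ell$ with $|\ell(x)|^2<CT^{-2k}$, where $T$ is the height of $\ell$. Let $\Psi$ take the value $CT^{-2k}$ at the vector of nonconstant coefficients of $\ell^2$, for each nonconstant $\ell$, and let it vanish elsewhere. Then
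\[
\Sigma_s(\Psi)\lesssim\sum_{T\ge1}T^{k+2-2(k+1)\sigma},
\]
which converges for $\sigma$ close to $1$. So this manifold lacks the convergence property. Here $n=k(k+3)/2$, which is at most $N_{k-1}$ for $k\ge3$. Thus ``almost every'' cannot be replaced by ``every'' in Theorem \ref{thmB}(ii), even among nondegenerate manifolds.
\end{example}

To remove the bad sections we change the rational structure of $\PP^k$. That an absence of rational points limits the singularities of anticanonical divisors is exploited for surfaces and threefolds in \cite{ACKM}. The use of Euler characteristics below is in the spirit of \cite{ELW}.

\begin{theorem}\label{SB}
Let $d=k+1$ be prime, let $\mathsf A$ be a central division algebra of degree $d$ over $\Q$, and let $X$ be its Severi--Brauer variety. Then every nonzero $F\in H^0(X,-K_X)$ is log canonical.
\end{theorem}

\begin{proof}
Suppose not. Then for some rational $c\in(0,1)$, the ideal $\JJ=\JJ(c\operatorname{div}F)$ defines a nonempty subscheme $Z\subset X$ over $\Q$, of dimension at most $k-1$. By (S2), $H^i(X,\JJ)=0$ for $i>0$. Also $H^0(X,\JJ)=0$, because $Z\ne\emptyset$. Let $\chi(t)$ be the Hilbert polynomial of $Z_\C\subset X_\C\cong\PP^k_\C$. It follows that $\chi(0)=\chi(\OO_X)-\chi(\JJ)=1$.

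There is a vector bundle $\mathcal E$ on $X$, with an action of $\mathsf A$ on one side, such that $\mathcal E_\C\cong\OO(1)^{\oplus d}$ \cite[\S8.4]{Quillen}. Let $1\le t\le k$. Since $d$ is prime, the central simple algebra $\mathsf A^{\otimes t}$ has degree $d^t$ and index $d$. So the dimension over $\Q$ of any finite module over it is divisible by $d^{t+1}$. The space $H^i(Z,\mathcal E^{\otimes t})$ is such a module, and its dimension is $d^t\dim H^i(Z_\C,\OO(t))$. Therefore $d$ divides $\chi(1),\dots,\chi(k)$. But $\chi$ has degree less than $k$, so
\[
\sum_{t=0}^k(-1)^t\binom kt\chi(t)=0.
\]
Hence $d$ divides $\chi(0)=1$, which is absurd.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}(iii)]
Let $\mathsf A$ be the central division algebra over $\Q$ with local invariants $1/d$ at $2$, $-1/d$ at $3$, and $0$ at every other place. It has degree $d=k+1$ and splits over $\R$, so $X_\R\cong\PP^k_\R$. The bundle $\LL=-K_X$ becomes $\OO(k+1)$ over $\R$. It is therefore very ample, and $H^0(X,\LL)$ has a basis $F_0,\dots,F_{N_k}$ over $\Q$.

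Order this basis so that, near some real point, $F_0\ne0$ and $F_1/F_0,\dots,F_k/F_0$ are local coordinates. For $k\le n\le N_k$, the map $(F_1/F_0,\dots,F_n/F_0)$ parametrises an analytic manifold $\MM\subset\R^n$ near that point. It is nondegenerate, because $F_0,\dots,F_n$ are linearly independent over $\R$. By Theorem \ref{SB}, every nonzero integer pair $(p,q)$ gives a log canonical section. By Theorem \ref{thmC}, $\MM$ has the convergence property for $\theta=0$.
\end{proof}

For $k=1$ the variety $X$ is the circle $x^2+y^2=3$. For $k=2$ it is a surface in $\PP^9$ without rational points, projectively equivalent over $\R$ to the cubic Veronese surface.

\begin{thebibliography}{99}

\bibitem{ACKM} H. Abban, I. Cheltsov, T. Kishimoto and F. Mangolte, \emph{K-stability of pointless del Pezzo surfaces and Fano 3-folds}, arXiv:2411.00767.

\bibitem{BBV} D. Badziahin, V. Beresnevich and S. Velani, \emph{Inhomogeneous theory of dual Diophantine approximation on manifolds}, Adv. Math. 232 (2013).

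\bibitem{BHH} D. Badziahin, S. Harrap and M. Hussain, \emph{An inhomogeneous Jarn\'ik type theorem for planar curves}, Math. Proc. Cambridge Philos. Soc. 163 (2017).

\bibitem{BS} A. Baker and W. M. Schmidt, \emph{Diophantine approximation and Hausdorff dimension}, Proc. London Math. Soc. 21 (1970).

\bibitem{Ber} V. Beresnevich, \emph{A Groshev type theorem for convergence on manifolds}, Acta Math. Hungar. 94 (2002).

\bibitem{BBKM} V. Beresnevich, V. Bernik, D. Kleinbock and G. Margulis, \emph{Metric Diophantine approximation: the Khintchine--Groshev theorem for non-degenerate manifolds}, Mosc. Math. J. 2 (2002).

\bibitem{BDV} V. Beresnevich, D. Dickinson and S. Velani, \emph{Measure theoretic laws for lim sup sets}, Mem. Amer. Math. Soc. 179 (2006).

\bibitem{BV1} V. Beresnevich and S. Velani, \emph{A mass transference principle and the Duffin--Schaeffer conjecture for Hausdorff measures}, Ann. of Math. 164 (2006).

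\bibitem{BV2} V. Beresnevich and S. Velani, \emph{Schmidt's theorem, Hausdorff measures, and slicing}, Int. Math. Res. Not. (2006).

\bibitem{Berman} R. Berman, \emph{K\"ahler--Einstein metrics, canonical random point processes and birational geometry}, Proc. Sympos. Pure Math. 97.1, Amer. Math. Soc., 2018.

\bibitem{Bernik} V. Bernik, \emph{Application of the Hausdorff dimension in the theory of Diophantine approximations}, Acta Arith. 42 (1983).

\bibitem{BKM} V. Bernik, D. Kleinbock and G. Margulis, \emph{Khintchine-type theorems on manifolds: the convergence case for standard and multiplicative versions}, Int. Math. Res. Not. (2001).

\bibitem{Cassels} J. W. S. Cassels, \emph{An introduction to Diophantine approximation}, Cambridge University Press, 1957.

\bibitem{CLR} G. Comte, J.-M. Lion and J.-P. Rolin, \emph{Nature log-analytique du volume des sous-analytiques}, Illinois J. Math. 44 (2000).

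\bibitem{dFEM} T. de Fernex, L. Ein and M. Musta\c t\u a, \emph{Multiplicities and log canonical threshold}, J. Algebraic Geom. 13 (2004).

\bibitem{DK} J.-P. Demailly and J. Koll\'ar, \emph{Semi-continuity of complex singularity exponents and K\"ahler--Einstein metrics on Fano orbifolds}, Ann. Sci. \'Ecole Norm. Sup. 34 (2001).

\bibitem{ELW} H. Esnault, M. Levine and O. Wittenberg, \emph{Index of varieties over Henselian fields and Euler characteristics of coherent sheaves}, J. Algebraic Geom. 24 (2015).

\bibitem{Huang} J.-J. Huang, \emph{Hausdorff theory of dual approximation on planar curves}, J. Reine Angew. Math. 740 (2018).

\bibitem{HS} M. Hussain and J. Schleischitz, \emph{The Baker--Schmidt problem for dual approximation and some classes of manifolds}, C. R. Math. 362 (2024), 817--828; arXiv:2302.10378.

\bibitem{HSS} M. Hussain, J. Schleischitz and D. Simmons, \emph{The generalised Baker--Schmidt problem on hypersurfaces}, Int. Math. Res. Not. (2021), 8845--8867; arXiv:1803.02314.

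\bibitem{HSS2} M. Hussain, J. Schleischitz and D. Simmons, \emph{Diophantine approximation on curves}, arXiv:1902.02094.

\bibitem{KM} D. Kleinbock and G. Margulis, \emph{Flows on homogeneous spaces and Diophantine approximation on manifolds}, Ann. of Math. 148 (1998).

\bibitem{Kollar} J. Koll\'ar, \emph{The rigidity theorem of Fano--Segre--Iskovskikh--Manin--Pukhlikov--Corti--Cheltsov--de Fernex--Ein--Musta\c t\u a--Zhuang}, arXiv:1807.00863.

\bibitem{Laz} R. Lazarsfeld, \emph{Positivity in algebraic geometry I, II}, Springer, 2004.

\bibitem{Quillen} D. Quillen, \emph{Higher algebraic K-theory I}, Lecture Notes in Math. 341, Springer, 1973.

\bibitem{Viehweg} E. Viehweg, \emph{Weak positivity and the additivity of the Kodaira dimension for certain fibre spaces}, Adv. Stud. Pure Math. 1 (1983).

\bibitem{YC} Y. Yomdin and G. Comte, \emph{Tame geometry with application in smooth analysis}, Lecture Notes in Math. 1834, Springer, 2004.

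\bibitem{Zahl} J. Zahl, \emph{On maximal functions associated to families of curves in the plane}, arXiv:2307.05894.

\bibitem{Zhao} Z. C. Zhao, \emph{Non-degeneracy and fibering with applications to Diophantine approximation}, arXiv:2610.10799.

\end{thebibliography}

\end{document}
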